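\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\rhd$\par\medskip}
\let\p\partial
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ab}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{Group classification of highly symmetric heat conductivity
equations with a nonlinear source in $n$ space variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the equations $u_t=g^{ij}(t,x)u_{x_ix_j}+F(t,x,u,\nabla u)$,
$x\in\mathbb R^n$, that admit a symmetry algebra of dimension greater than
$\frac12n(n+1)+3$. The number $n$, the positive definite matrix $(g^{ij})$
and the source $F$ are arbitrary. Locally, such an equation is either
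partially linear, which for $n=1$ means linear, or equivalent to the
Burgers equation, to a heat equation with a logarithmic source, or to an
anisotropic Kardar--Parisi--Zhang equation. It follows that the largest
dimension of a symmetry algebra of an equation that is nowhere partially
linear is $\max\{3n+2,\frac12(n^2+3n+4)\}$, and we find all equations
attaining it. For $n\ge2$ partial linearity cannot be replaced by
linearity. We also prove that, for every equation of the class, the
superposition symmetries have finite codimension in the symmetry algebra,
and that this codimension can grow exponentially with $n$.
\end{abstract}

\section{Introduction}

Group classification sorts the members of a class of differential
equations by the Lie algebras that they admit \cite{Ov,Ol}. The top of such
a classification is of particular interest. The most symmetric equations
are natural candidates for models, and a bound on the dimension of the
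algebra gives a test for linearizability. When the class contains arbitrary
functions of many arguments, the difficulty is that the equation and its
algebra are both unknown.

For evolution equations in one space variable the problem is well
understood. Zhdanov and Lahno \cite{ZL} treated the class
\begin{equation}\label{one}
u_t=u_{xx}+F(t,x,u,u_x)
\end{equation}
by listing realizations of low dimensional Lie algebras. They concluded
that an algebra of dimension greater than four forces local equivalence to
a linear equation. (The Burgers equation has to be excepted; see
Section~7.) Basarab-Horwath, Lahno and Zhdanov \cite{BLZ} extended the
method to quasilinear equations and obtained the bound five. In the complex
analytic setting, Magadeev \cite{Mag} showed that the contact symmetry
algebra of an evolution equation of order $r\ge2$ has dimension at most
$r+5$, unless the equation is contact equivalent to a linear one; see also
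\cite{BL}.

In several space variables, the classifications known to us concern linear
equations \cite{PT} or subclasses with arbitrary functions of one argument
\cite{DKS,CSP,CK}. The method of \cite{ZL} does not carry over, since the
relevant algebras have dimension of order $n^2$ and no lists of them are
available.

In this paper we study the whole class
\begin{equation}\label{eq}
u_t=g^{ij}(t,x)u_{x_ix_j}+F(t,x,u,\nabla u),\qquad x\in\mathbb R^n,
\end{equation}
where $(g^{ij})$ is symmetric and positive definite. For $n=1$ a change of
$x$ reduces it to (\ref{one}). We call an equation {\em partially linear}
if a change of variables brings it to the form
\begin{equation}\label{PL}
u_t=g^{ij}(t,x)u_{x_ix_j}+b(t,x)u_{x_n}+c(t,x)u
+f(t,x,u_{x_1},\dots,u_{x_{n-1}}).
\end{equation}
For $n=1$ this is a linear equation. Put
\[
m=\tfrac12n(n+1).
\]
Our main result, Theorem~\ref{main}, says that an equation (\ref{eq})
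admitting an algebra of dimension greater than $m+3$ is locally either
partially linear or equivalent to one of the equations
\begin{align}
u_t&=u_{xx}-uu_x,\label{Bu}\\
u_t&=\Delta u+\lambda(t)\,u\ln u+\mu(t)|x|^2u,\label{Lo}\\
u_t&=\Delta u+\lambda_1u_{x_1}^2+\dots+\lambda_nu_{x_n}^2.\label{KPZ}
\end{align}
For $n=1$ the threshold $m+3$ is the number four of \cite{ZL}. The theorem
yields the exact maximal dimension for equations that are nowhere
partially linear, namely $5,8,11,16,22,\dots$ for $n=1,2,3,4,5,\dots$

Section~2 fixes the conventions and outlines the method. In Section~3 we
derive the general properties of symmetries of (\ref{eq}). Section~4
reduces the classification to a single case, which is solved in Section~5.
Section~6 deals with partially linear equations, and Section~7 relates the
results to earlier ones.

\section{Description of the method}

All functions are real and smooth. We write $\p_i=\p/\p x_i$,
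$p=\nabla u$ and $|p|^2=g^{ij}p_ip_j$, and $g$ denotes the time dependent
Riemannian metric inverse to $(g^{ij})$. A dot over a letter is a derivative
in $t$, and $v\cdot w=\sum v_iw_i$.

Equations are called {\em equivalent} if they are related by a
transformation
\begin{equation}\label{tr}
\bar t=T(t),\quad \bar x=X(t,x),\quad \bar u=U(t,x,u),\qquad
\dot T>0,\quad U_u\det X_x\ne0.
\end{equation}
These transformations preserve the class (\ref{eq}), and no other point
transformation connects two of its members. Indeed, the kernel of the
principal symbol is spanned by $dt$, so $T=T(t)$. Then
$\dot T\bar g^{ab}=g^{ij}D_iX^aD_jX^b$, where $D_i$ are the total
derivatives, and the terms quadratic in $p$ give $X_u=0$. The Hessian
$F_{pp}$ is a tensor under changes of $x$ and acquires a positive factor
under changes of $t$. The substitution $u=U(t,x,v)$ replaces it by
\begin{equation}\label{hess}
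U_vF_{p_ip_j}+2U_v^{-1}U_{vv}\,g^{ij}.
\end{equation}

As usual, the classification is local. By a {\em symmetry algebra} we mean
a Lie algebra $\g$ of contact symmetries, possibly infinite dimensional,
no nonzero element of which vanishes on an open set. The last condition is
automatic for analytic vector fields on a connected domain. It ensures that
$\dim\g$ does not change when we {\em shrink} the domain, that is, pass to
a nonempty open subset. We shrink finitely many times, and always keep the
domain a product of an interval $I$ in $t$, a ball in $x$ and a box in
$(u,p)$. An equation is {\em nowhere partially linear} if it is not
equivalent to (\ref{PL}) on any open subset.

The classification has four steps.
\begin{enumerate}
\item[I.] We show that the $\p_t$-components of the symmetries span a space
of dimension at most three.
\item[II.] We multiply the symmetries without a $\p_t$-component by
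arbitrary functions of $t$. The resulting Lie algebra carries a
derivation.
\item[III.] The derivation assigns Killing fields to the operators
$\eta\p_u$ in this algebra. If the equation is nowhere partially linear
and $\dim\g>m+3$, these Killing fields must be all the translations of a
flat metric.
\item[IV.] Apart from the Burgers case, the source then reduces to a
quadratic form in $(x,p)$, and the determining equations become matrix
equations.
\end{enumerate}
Splitting an algebra by its projections to $t$ and to $(t,x)$ is a common
device in the algebraic method of group classification; see, for example,
\cite{OBP}.

We use three classical facts. A Lie algebra of vector fields on a line, of
dimension $d\le3$ and with nonvanishing Wronskian, is spanned in a suitable
local coordinate by $t^j\p_t$, $0\le j<d$ (Lie). A surjective homomorphism
of a finite dimensional Lie algebra onto a semisimple one splits (Levi). A
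Killing field on a connected manifold is determined by its value and its
covariant derivative at one point, and the latter is skew-symmetric
\cite{KN}. The following consequence of the last fact is also standard.

\begin{lemma}\label{kill}
Let $\kk$ be a Lie algebra of Killing fields on a connected
$n$-dimensional Riemannian manifold, and let $\rho$ be the largest
dimension of the space $\kk(x)$ of its values at a point. Call $\kk$
transitive if $\rho=n$. Then $\dim\kk\le\frac12\rho(\rho+1)$, and
$\dim\kk=\rho$ if $\kk$ is abelian. If $\kk$ has an abelian ideal of
dimension $a$, then $\dim\kk\le m-a(n-a)$, with equality only for
transitive $\kk$.
\end{lemma}
\begin{proof}
Let $\dim\kk(x_0)=\rho$. An element vanishing at $x_0$ is determined by its
linear part $\Omega$, which is skew-symmetric. Near $x_0$ this element is a
combination of $\rho$ fixed elements with coefficients vanishing at $x_0$.
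Hence the image of $\Omega$ lies in $\kk(x_0)$, which gives the first
bound. If $\kk$ is abelian, $\Omega$ also annihilates $\kk(x_0)$, so
$\Omega=0$. Finally, take a point where the values of the ideal span an
$a$-dimensional space. The isotropy algebra preserves this space, so its
dimension is at most $\binom a2+\binom{n-a}2=m-n-a(n-a)$.
\end{proof}

\section{General analysis of symmetry properties of equation (\ref{eq})}

\subsection{Determining equations}

\begin{lemma}\label{form}
Every contact symmetry of (\ref{eq}) is a point symmetry of the form
\[
Q=\tau(t)\p_t+\xi(t,x)\cdot\nabla+\eta(t,x,u)\p_u .
\]
Such an operator is a symmetry if and only if
\begin{gather}
\tau g_t+\mathcal L_\xi g=\dot\tau g,\label{D1}\\
\begin{split}
Q^{(1)}F+(\dot\tau-\eta_u)F={}&\eta_t-\xi_t\cdot p\\
&-g^{ij}\bigl(\eta_{x_ix_j}+2p_i\eta_{x_ju}+p_ip_j\eta_{uu}
-\xi_{x_ix_j}\cdot p\bigr),
\end{split}\label{D2}
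\end{gather}
where $\mathcal L_\xi$ is the Lie derivative and
$Q^{(1)}=Q+(\eta_{x_i}+\eta_up_i-\xi_{x_i}\cdot p)\p_{p_i}$.
\end{lemma}
\begin{proof}
Let $E$ be the right-hand side of (\ref{eq}), and let $W(t,x,u,u_t,p)$ be
the characteristic of the symmetry, with $u_t$ replaced by $E$. Denote
linearizations by a star, so that $W_*=W_{u_t}E_*+W_{p_i}D_i+W_u$.
Linearizing the invariance condition $D_tW=E_*W$ shows that
$D_t(W_*)-[E_*,W_*]$ is the derivative of $E_*$ along $W$. This operator
has order at most one, since $g^{ij}$ does not depend on $u$.

The terms of order three give $D_iW_{u_t}=0$, so $W_{u_t}=-\tau(t)$. With
$s^i=W_{p_i}$, the terms of order two give
\[
-(\tau g^{ij})_t=g^{il}D_ls^j+g^{jl}D_ls^i-s^l\p_lg^{ij}.
\]
Splitting with respect to the second derivatives of $u$ gives $s_p=0$, and
splitting with respect to $p$ then gives $s_u=0$. Thus $s=-\xi(t,x)$ and
(\ref{D1}) holds. The rest of the invariance condition is (\ref{D2}).
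\end{proof}

\begin{lemma}\label{wr}
Fix $t$. Suppose that for each of three functions $\eta(x,u)$ the
expression
\begin{equation}\label{aff}
\eta F_u+(\nabla\eta+\eta_up)\cdot F_p-\eta_uF+\eta_{uu}|p|^2
\end{equation}
is affine in $p$. Then their Wronskian with respect to $u$ vanishes
identically.
\end{lemma}
\begin{proof}
Otherwise, at some point $(x,u)$ there are linear combinations $\eta$ and
$\zeta$ with $(\eta,\eta_u,\eta_{uu})=(0,0,1)$ and $(\zeta,\zeta_u)=(0,1)$.
At this point put $\delta=\nabla\eta\cdot\p_p$. Since $\delta F+|p|^2$ is
affine in $p$, we have $\nabla\eta\ne0$, and $\delta^3F=-2|\nabla\eta|^2$
is a nonzero constant. Applying $\delta^3$ to the expression (\ref{aff})
for $\zeta$ gives $2\delta^3F=0$, a contradiction.
\end{proof}

\subsection{Time components}

Let $\g$ be a symmetry algebra and $\mathfrak t$ the space of the
components $\tau$ of its elements.

\begin{lemma}\label{time}
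After shrinking and a change of $t$, the space $\mathfrak t$ consists of
the polynomials of degree less than $d$, where $0\le d\le3$.
\end{lemma}
\begin{proof}
Suppose that four elements of $\mathfrak t$ have a nonzero Wronskian at
$t_0$, and put $s=t-t_0$. Then $\mathfrak t$ contains functions vanishing
at $t_0$ to orders exactly $2$ and $3$. The bracket of fields of orders
$i\ne j$ has order $i+j-1$, so every order $j\ge2$ occurs. Choose one
symmetry for each such order. By (\ref{D1}), their components
$\xi(t_0,\cdot)$ are Killing fields of $g(t_0)$. Hence an infinite
dimensional subspace of their span has $\xi(t_0,\cdot)=0$. It contains
elements $R_1,R_2,R_3$ whose time components have distinct finite orders.

By (\ref{D2}), the functions $\eta(t_0,\cdot,\cdot)$ of these three
elements satisfy the hypothesis of Lemma~\ref{wr}. For vector fields on a
line, $[[f_1,f_2],[f_1,f_3]]$ is $f_1$ times the Wronskian of
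$f_1,f_2,f_3$. Therefore $R=[[R_1,R_2],[R_1,R_3]]$ vanishes at $t=t_0$,
while its time component has some finite order $l\ge2$. If the components
$\xi,\eta$ of $R$ are $O(s^j)$ with $1\le j<l$, then (\ref{D2}) gives
$\eta_t-\xi_t\cdot p=O(s^j)$, so they are $O(s^{j+1})$. Hence $\xi=O(s^l)$,
and (\ref{D1}) gives $\dot\tau=O(s^l)$, a contradiction.

Thus the largest number $d$ of elements of $\mathfrak t$ whose Wronskian is
not identically zero is at most three. On an interval where this Wronskian
has no zeros, these elements span $\mathfrak t$, and Lie's normal form
applies.
\end{proof}

From now on $t$ is chosen as in Lemma~\ref{time}, and only transformations
with $\bar t=t$ are used.

\subsection{Operators without a time component}

Let $\g_0\subset\g$ be the ideal defined by $\tau=0$, so that
$\dim\g=d+\dim\g_0$. For each $t$ the fields $\xi(t,\cdot)$ of the elements
of $\g_0$ form a Lie algebra $\kk_t$ of Killing fields of $g(t)$. We shrink
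$I$ so that $\dim\kk_t=k$ is constant and fixed elements
$Q_1,\dots,Q_k\in\g_0$ give a basis of every $\kk_t$.

Let $\cG$ be the Lie algebra of finite sums $\sum c_j(t)R_j$ with
$c_j\in C^\infty(I)$ and $R_j\in\g_0$. Let $\cV\subset\cG$ consist of the
{\em vertical} operators, those with $\xi=0$. Then
\begin{equation}\label{dec}
\cG=C^\infty(I)Q_1\oplus\dots\oplus C^\infty(I)Q_k\oplus\cV,\qquad
[\g,\cG]\subset\cG,\quad[\g,\cV]\subset\cV.
\end{equation}
After any further shrinking, the new $\cV$ is generated by the restrictions
of the elements of the old one.

For an operator $Z=\xi\cdot\nabla+\eta\p_u$ put $W_Z=\eta-\xi\cdot p$, and
let $\Lambda Z$ be the right-hand side minus the left-hand side of
(\ref{D2}). We have
\begin{equation}\label{leib}
\Lambda(c(t)Z)=c\,\Lambda Z+\dot c\,W_Z .
\end{equation}
For $Z=\sum c_jR_j\in\cG$ define $Z'=\sum\dot c_jR_j$. By (\ref{leib}),
\begin{equation}\label{prime}
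\Lambda Z=W_{Z'} ,
\end{equation}
so $Z'$ does not depend on the representation of $Z$. The definition gives
\[
(cZ)'=\dot cZ+cZ',\qquad [Z_1,Z_2]'=[Z_1',Z_2]+[Z_1,Z_2'] ,
\]
and $Q'=0$ for $Q\in\g_0$. If $\cV$ is a free $C^\infty(I)$-module of rank
$r$, then $Q'=0$ is a system of $k+r$ linear ordinary differential
equations of first order for the coordinates of $Q$. In that case
\begin{equation}\label{count}
\dim\g\le d+k+r .
\end{equation}

For $Z\in\cV$ let $\beta_Z$ be the $\xi$-component of $Z'$. The map
$Z\mapsto\beta_Z$ is $C^\infty(I)$-linear. Since the bracket of an element
of $\cG$ with a vertical operator is vertical,
\begin{equation}\label{beta}
\beta_{[R,Z]}=[\xi_R,\beta_Z],\qquad R\in\cG,\quad Z\in\cV .
\end{equation}
Hence $\ab_t=\{\beta_Z(t,\cdot):Z\in\cV\}$ is an ideal of $\kk_t$. We
shrink $I$ so that its dimension $a$ is constant and fixed elements
$Z_1,\dots,Z_a\in\cV$ give a basis of every $\ab_t$.

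\section{Preliminary group classification of equation (\ref{eq})}

\subsection{Vertical operators}

Let $\cV_0$ consist of the elements of $\cV$ of the form $h(t,x)\p_u$.

\begin{lemma}\label{vert}
After shrinking and a change of $u$, one of the following holds:
\begin{itemize}
\item[{\rm(V0)}] $\cV=0$;
\item[{\rm(V1)}] $\p_u\in\cV=\cV_0$;
\item[{\rm(V2)}] $\p_u\in\cV$, every element of $\cV$ has the form
$(A(t,x)u+B(t,x))\p_u$, and for one of them $A$ has no zeros.
\end{itemize}
In cases {\rm(V1)} and {\rm(V2)}, every element of $\g$ or $\cG$ has
$\eta=A(t,x)u+B(t,x)$.
\end{lemma}
\begin{proof}
By (\ref{prime}) and Lemma~\ref{wr}, any three elements of $\cV$ have zero
Wronskian in $u$. If $\cV\ne0$ is abelian, straightening a nonzero element
to $\p_u$ gives (V1).

Otherwise we may assume that a bracket $[R_1,R_2]$ of elements of $\cV$ has
no zeros, and straighten it to $\p_u$. On each line $(t,x)={\rm const}$,
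the algebra $\cV$ restricts to the two-dimensional algebra spanned by
$R_1,R_2$, whose derived algebra is spanned by $\p_u$. So for
$\eta\p_u\in\cV$ the bracket $[\p_u,\eta\p_u]=\eta_u\p_u$ is constant on
each line. This gives (V2).

For $Q\in\g$ the operator $[\p_u,Q]=\eta_u\p_u$ lies in $\cV_0$. In case
(V1) this follows from (\ref{dec}). In case (V2) it follows from
$\p_u=[R_1,R_2]$, the Jacobi identity and $[\cV,\cV]\subset\cV_0$.
\end{proof}

In cases (V1) and (V2) put $\cS=\{Z\in\cV_0:Z'\in\cV_0\}$. For
$Z=h\p_u\in\cV_0$, equation (\ref{prime}) reads
\begin{equation}\label{hF}
h_t-g^{ij}h_{x_ix_j}-hF_u-\nabla h\cdot F_p=W_{Z'} .
\end{equation}
Thus $Z\in\cS$ if and only if $hF_u+\nabla h\cdot F_p$ does not depend on
$(u,p)$.

\begin{lemma}\label{lin}
{\rm(i)} If $h\p_u,\tilde h\p_u\in\cS$, and $h\ne0$ and
$\nabla(\tilde h/h)\ne0$ at some point, then the equation is partially
linear near that point.

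{\rm(ii)} If $(Au+B)\p_u\in\cV$, then $A\cV_0\subset\cV_0$ and
$A^2\cV_0\subset\cS$.
\end{lemma}
\begin{proof}
(i) Take $u/h$ as the new $u$ and $\tilde h/h$ as the new $x_n$. Then
$\p_u,x_n\p_u\in\cS$, so $F_u$ and $F_{p_n}$ do not depend on $(u,p)$. This
is the form (\ref{PL}).

(ii) Let $Z=(Au+B)\p_u$ and $R\in\cV_0$. Then $AR=[R,Z]\in\cV_0$ and
$(AR)'=[R',Z]+[R,Z']$. The second term lies in $\cV_0$. The first is
vertical, and its coefficient of $u\p_u$ is $\beta_R\cdot\nabla A$. In
particular $\beta_{AR}=0$. Repeating the computation with $AR$ in place of
$R$ gives $(A^2R)'\in\cV_0$.
\end{proof}

\begin{lemma}\label{free}
Let the equation be nowhere partially linear. After shrinking and a change
of $u$, the following holds.

In case {\rm(V1)}, the ideals $\ab_t$ are abelian, $a\le n$, and
$\cV=C^\infty(I)Z_1\oplus\dots\oplus C^\infty(I)Z_a\oplus\cS$, where
$\cS=0$ or $\cS=C^\infty(I)\p_u$.

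In case {\rm(V2)}, $\cV$ has the basis $\p_u,u\p_u$, and $\p_u\in\cS$. In
particular $a\le1$.
\end{lemma}
\begin{proof}
If $\cS\ne0$, we may assume that one of its elements has no zeros. By
Lemma~\ref{lin}(i) this element generates $\cS$.

In case (V1), $\cS$ is the kernel of $\beta$, which gives the
decomposition. If $\cS\ne0$, we divide $u$ by the coefficient of its
generator. As $\cV$ is abelian,
\[
0=[Z_i,Z_j]''=[Z_i'',Z_j]+2[Z_i',Z_j']+[Z_i,Z_j''].
\]
The $\xi$-component of this identity is $[\beta_{Z_i},\beta_{Z_j}]=0$.
Lemma~\ref{kill} gives $a\le n$.

In case (V2), let $(Au+B)\p_u\in\cV$. By Lemma~\ref{lin}(ii), $A^2\p_u$ and
$A^3\p_u$ lie in $\cS$, so $\nabla A=0$ by Lemma~\ref{lin}(i). Taking $A$
without zeros, we get $\cV_0=A^2\cV_0\subset\cS$, whence
$\cV_0=C^\infty(I)\p_u$. So $\cV$ has a basis $\p_u,(u+B)\p_u$, and a shift
of $u$ removes $B$.
\end{proof}

By (\ref{count}), every symmetry algebra of an equation that is nowhere
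partially linear is finite dimensional.

\subsection{Algebras containing $sl(2,\mathbb R)$}

\begin{lemma}\label{sl}
Suppose that $\dim\g<\infty$, $d=3$ and $\kk_{t_0}$ is transitive for some
$t_0$. Then $a\ge n$.
\end{lemma}
\begin{proof}
By Levi's theorem there are $D,K\in\g$ with time components $t-t_0$ and
$(t-t_0)^2$ and with $[D,K]=K$. We work at $t=t_0$, on a ball where the
values of $\kk_{t_0}$ span the tangent spaces. By (\ref{D1}),
$\mathcal L_{\xi_D}g=g$ and $\mathcal L_{\xi_K}g=0$. The squared norm of
the curvature tensor is constant by transitivity and is rescaled by the
flow of $\xi_D$. Hence $g$ is flat.

In Cartesian coordinates these fields are affine and extend to
$\mathbb R^n$. With a suitable origin, $\xi_D=(\frac12+\Omega)x$, where
$\Omega$ is skew-symmetric. The operator ${\rm ad}\,\xi_D$ preserves the
rotations about the origin and the translations. Its eigenvalues on these
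two spaces have real parts $0$ and $-\frac12$, respectively. So
$[\xi_D,\xi_K]=\xi_K$ forces $\xi_K=0$. Moreover, the
${\rm ad}\,\xi_D$-invariant algebra $\kk_{t_0}$ is the sum of an algebra of
rotations and a space $\mathfrak p\subset\mathbb R^n$ of translations. The
distance from $\mathfrak p$ is invariant under $\kk_{t_0}$, so
$\mathfrak p=\mathbb R^n$ by transitivity.

Differentiating (\ref{D1}) for $K$ at $t_0$ shows that $\p_t\xi_K$ has
linear part $1+\Theta$ with $\Theta$ skew-symmetric. Given
$v\in\mathbb R^n$, take $Q\in\g_0$ with $\xi_Q=v$ at $t_0$. Then
$R=[K,Q]\in\g_0$ has $\xi_R=0$ and $\p_t\xi_R=-(1+\Theta)v$ at $t_0$. Write
$R=\sum c_jQ_j+Z$ as in (\ref{dec}). Since $c_j(t_0)=0$ and
$0=R'=\sum\dot c_jQ_j+Z'$, we obtain $\beta_Z=(1+\Theta)v$ at $t_0$. Thus
$\ab_{t_0}$ contains all translations.
\end{proof}

\subsection{Algebras of dimension greater than $m+3$}

\begin{lemma}\label{red}
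If the equation is nowhere partially linear and $\dim\g\ge m+4$, then case
{\rm(V1)} holds and $a=n$.
\end{lemma}
\begin{proof}
Since $d\le3$ and $k\le m$, case (V0) contradicts (\ref{count}).

Suppose that (V2) holds. Then $F=c(t,x)u+f(t,x,p)$, and (\ref{prime}) for
$Z=u\p_u$ gives
\begin{equation}\label{hom}
f-p\cdot f_p=-\beta_Z\cdot p+(\text{terms independent of }p).
\end{equation}
Bracketing with $\p_u$ and $u\p_u$ shows that every $Q\in\g$ has
$\eta=A(t)u+B(t)$. By (\ref{count}), $d+k\ge m+2$, which leaves two cases.

{\it Case 1.} $k=m$ and $d\ge2$. Given any point $(t_0,x_0)$, take $Q\in\g$
with $\tau=t-t_0$. Subtracting an element of $\g_0$, we arrange that
$\xi(t_0,\cdot)$ vanishes at $x_0$ and has linear part $\frac12$ there. By
(\ref{D2}), $(A-\frac12)p\cdot f_p+(1-A)f$ is affine in $p$ at
$(t_0,x_0)$. By (\ref{hom}), so is $f$. The equation is then linear, a
contradiction.

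{\it Case 2.} $k=m-1$ and $d=3$. For $n=1$ we have $k=0$, so $\beta_Z=0$.
Then (\ref{hom}) gives $pf_{pp}=0$, and the equation is linear. For $n\ge2$
the algebra $\kk_t$ is transitive, because otherwise $k\le m-n$ by
Lemma~\ref{kill}. Lemma~\ref{sl} now contradicts $a\le1$.

So (V1) holds. If $a<n$, then (\ref{count}) and Lemmas~\ref{kill}
and~\ref{free} give
\[
m+4\le\dim\g\le3+\bigl(m-a(n-a)\bigr)+(a+1)=m+4-a(n-a-1)\le m+4 .
\]
Equality holds throughout, so $d=3$ and $\kk_t$ is transitive. This
contradicts Lemma~\ref{sl}.
\end{proof}

\section{Complete classification of equations (\ref{eq}) admitting
algebras of dimension greater than $m+3$}

For equation (\ref{KPZ}), let $\nu$ be the number of pairs $i<j$ with
$\lambda_i\ne\lambda_j$.

\begin{theorem}\label{main}
Let equation (\ref{eq}) admit a symmetry algebra $\g$ with
$\dim\g>\frac12n(n+1)+3$. Then every nonempty open subset of its domain
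contains a nonempty open subset on which one of the following holds:
\begin{itemize}
\item the equation is partially linear;
\item the equation is equivalent to an equation from Table~1, and $\dim\g$
is at most the number in the last column.
\end{itemize}
Conversely, each equation in Table~1 is nowhere partially linear and
admits an algebra of the dimension listed.
\end{theorem}

\begin{center}
{\it Table 1.}\ {\bf Equations (\ref{eq}) admitting algebras of dimension
greater than $m+3$}\\[2mm]
\begin{tabular}{|c|c|c|l|c|}\hline
No. & $n$ & Equation & Conditions & Dimension\\ \hline
1 & $1$ & (\ref{Bu}) & & $5$\\ \hline
2 & $\ge2$ & (\ref{Lo}) & $\lambda,\mu$ constant, $\lambda\ne0$
& $m+n+2$\\ \hline
3 & $\ge3$ & (\ref{Lo}) & $\lambda(t)\ne0$ & $m+n+1$\\ \hline
4 & $\ge2$ & (\ref{KPZ}) & $\lambda_1\cdots\lambda_n\ne0$, $1\le\nu\le n$
& $m+n+4-\nu$\\ \hline
\end{tabular}
\end{center}

\noindent
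Put $J_{ij}=x_i\p_j-x_j\p_i$. The algebras in Table~1 are spanned by the
following operators:
\begin{align*}
\text{No.~1: }&\p_t,\quad\p_x,\quad t\p_x+\p_u,\quad
2t\p_t+x\p_x-u\p_u,\quad t^2\p_t+tx\p_x+(x-tu)\p_u;\\
\text{No.~3: }&J_{ij},\quad e^{\int\lambda\,dt}u\p_u,\quad
\chi(t)\p_i-\tfrac12\dot\chi\,x_iu\p_u,\quad\text{where }
\ddot\chi-\lambda\dot\chi+4\mu\chi=0;\\
\text{No.~2: }&\p_t\text{ and the operators listed for No.~3};\\
\text{No.~4: }&\p_t,\quad\p_i,\quad\p_u,\quad
2\lambda_it\p_i-x_i\p_u,\quad J_{ij}\text{ for }\lambda_i=\lambda_j,\\
&2t\p_t+x\cdot\nabla,\quad
t^2\p_t+t\,x\cdot\nabla-\sum_i\frac{x_i^2+2t}{4\lambda_i}\,\p_u .
\end{align*}

The proof of Theorem~\ref{main} occupies Subsections 5.1--5.4. In 5.1--5.3
we assume that the equation is nowhere partially linear on the given open
subset, so Lemma~\ref{red} applies.

By Lemma~\ref{kill}, the commuting Killing fields
$\beta_{Z_1},\dots,\beta_{Z_n}$ are pointwise independent on an open set.
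They are therefore the coordinate fields of coordinates depending smoothly
on $t$, and in these coordinates $g^{ij}$ depends only on $t$. After a
linear change of $x$ and a change of the basis $Z_j$, we have
\[
g^{ij}=\delta^{ij},\qquad Z_j=h_j(t,x)\p_u,\qquad
P_j:=Z_j'=\p_j+(A_ju+B_j)\p_u .
\]
By (\ref{D1}), every element of $\g$ or $\cG$ has
\begin{equation}\label{xi}
\xi=\bigl(\tfrac12\dot\tau+\Omega(t)\bigr)x+\chi(t),\qquad
\Omega^T=-\Omega .
\end{equation}
By (\ref{beta}), $[P_i,\cV]\subset\cS$. We treat the two possibilities for
$\cS$ separately.

\subsection{The case $\cS=0$}

Here $[P_i,\p_u]=0$ gives $A_i=0$, and $[P_i,Z_j]=0$ gives $\nabla h_j=0$.
So $\cV=C^\infty(I)\p_u$ has rank one, and $n=1$. By (\ref{count}), $d=3$
and $\dim\g_0=2$.

The functions $\chi$ of the elements of $\g_0$ form a nonzero module over
$\mathfrak t\cong sl(2,\mathbb R)$, with action
$\chi\mapsto\tau\dot\chi-\frac12\dot\tau\chi$. As $\p_t$ acts nilpotently,
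the module contains $1$. Taking $\tau=t^2$ shows that it contains $t$. So
$\g_0$ has a basis $P,G$ with $\chi=1,t$, and $[P,G]=0$, since this bracket
has $\chi=0$. The vertical operator $G-tP$ commutes with $P$, and it is
nonzero because $(G-tP)'=-P$. We can therefore choose $u$ so that
\[
P=\p_x,\qquad G=t\p_x+\p_u .
\]
Then (\ref{D2}) gives $F=-up+f(t,p)$.

For $Q\in\g$, the conditions $[P,Q],[G,Q]\in\g_0$ give
$\eta_x=\frac12\ddot\tau$ and $\eta_u=-\frac12\dot\tau$. Differentiating
(\ref{D2}) twice in $p$, we find that $w=f_{pp}$ satisfies
\[
\tau w_t+\bigl(\tfrac12\ddot\tau-\dot\tau p\bigr)w_p
-\tfrac12\dot\tau w=0 .
\]
The three choices $\tau=1,t,t^2$ force $w=0$. Thus
$F=-up+f_1(t)p+f_0(t)$. A time dependent shift of $u$ removes $f_0$, and a
time dependent shift of $x$ removes $f_1$. We arrive at No.~1.

\subsection{Reduction to a quadratic source}

Now let $\cS=C^\infty(I)\p_u$, so that $F_u=c(t,x)$. The left-hand side of
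(\ref{hF}) for $Z_j$ does not depend on $u$, whence $A_j=0$.
Differentiating (\ref{hF}) in $p$ gives $F_{pp}\nabla h_j=e_j$, the $j$th
coordinate vector. Also $[P_i,Z_j]=(\p_ih_j)\p_u\in\cS$, so $\nabla h_j$
depends only on $t$. Therefore
\[
F=p\cdot q(t)p+b(t,x)\cdot p+c(t,x)u+\Phi(t,x),
\]
where $q$ is symmetric and invertible.

For $Q\in\g$ with $\eta=Au+B$, the terms of (\ref{D2}) containing $up_i$
give $\nabla A=0$. The terms quadratic in $p$ and the terms linear in $u$
give
\begin{gather}
\tau\dot q+Aq=[\Omega,q],\label{Ea}\\
\tau c_t+\xi\cdot\nabla c+\dot\tau c=\dot A.\notag
\end{gather}
If $\tau=0$, multiplying (\ref{Ea}) by $q$ and taking the trace gives
$A=0$, and so $\xi\cdot\nabla c=0$. Since $\kk_t$ contains the
translations, $c=c(t)$. We multiply $u$ by a function of $t$ to make $c=0$.
Then $(\p_u)'=0$, and $A$ is a constant for every $Q\in\g$.

Let $\Omega_jx+\chi_j$ be the $\xi$-component of $P_j'$. The operator
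\[
[P_i,Z_j]''=[P_i'',Z_j]+2[P_i',P_j]+[P_i,P_j']
\]
is a multiple of $\p_u$. Its $\xi$-component gives
$\Omega_je_i=2\Omega_ie_j$ for all $i,j$. Interchanging $i$ and $j$ shows
that all $\Omega_j$ vanish. The terms linear in $p$ in
$\Lambda P_j=W_{P_j'}$ now give
\begin{equation}\label{curl}
\p_jb+2q\nabla B_j=\chi_j(t).
\end{equation}
Hence the curl of $q^{-1}b$ does not depend on $x$. A shift of $u$ by a
function of $(t,x)$ adds a gradient to $q^{-1}b$, so we can arrange that
$b=2qY(t)x$ with $Y$ skew-symmetric. By (\ref{curl}), the functions $B_j$
are then affine in $x$. So is the $\eta$-component of $P_j'$, because
$P_j'$ is a $C^\infty(I)$-combination of the $P_i$, the $Z_i$ and $\p_u$.
The terms of $\Lambda P_j=W_{P_j'}$ that are free of $p$ show that
$\p_j\Phi$ is affine in $x$.

Thus $F$ is a quadratic polynomial in $(x,p)$. Its terms of degree at most
one are removed by the substitution $x=\bar x+z(t)$,
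$u=\bar u+\ell(t)\cdot\bar x+\ell_0(t)$, where
\[
\dot z=-F_p,\qquad\dot\ell=F_x,\qquad\dot\ell_0=F+\dot z\cdot\ell ,
\]
and the right-hand sides are evaluated at $(x,p)=(z,\ell)$. We obtain
\begin{equation}\label{NF}
u_t=\Delta u+p\cdot q(t)p+p\cdot M(t)x+x\cdot C(t)x,\qquad M=2qY,
\end{equation}
with $C$ symmetric. A rotation $x=O(t)\bar x$ conjugates $q$ and $C$ and
replaces $M$ by $O^T(M+\dot OO^T)O$. After it, the form $M=2qY$ can be
restored by adding to $u$ a quadratic form in $x$ and a function of $t$.

For (\ref{NF}), the terms of (\ref{D2}) linear in $p$ show that $B$ is a
quadratic polynomial in $x$. Let $x\cdot H(t)x$ be its quadratic part, with
$H$ symmetric. The terms bilinear in $(x,p)$ and the terms quadratic in $x$
give
\begin{gather}
\tau\dot M+\dot\tau M+[M,\Omega]+4qH=-\tfrac12\ddot\tau-\dot\Omega,
\label{Eb}\\
\tau\dot C+(2\dot\tau-A)C+[C,\Omega]+M^TH+HM=\dot H.\label{Ec}
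\end{gather}
Let $\mathfrak r_t$ be the space of the matrices $\Omega(t)$ of the
elements of $\g_0$. Since $k=n+\dim\mathfrak r_t$ and $r=n+1$, we have
\begin{equation}\label{ineq}
\dim\g\le d+2n+1+\dim\mathfrak r_t,\qquad\text{whence}\qquad
d+\dim\mathfrak r_t\ge\tbinom{n-1}2+2 .
\end{equation}
Recall that the skew-symmetric matrices commuting with a non-scalar
symmetric matrix form a space of dimension at most $\binom{n-1}2$.

\subsection{Equations with a quadratic source}

After shrinking $I$, the matrix $q(t)$ is either scalar for all $t$ or
scalar for no $t$.

\medskip\noindent
{\it Case 1.} $q=\kappa(t)$ is scalar. Then $M$ is skew-symmetric, and a
rotation makes $M=0$. The function $v=e^{\kappa u}$ satisfies
\begin{equation}\label{v}
v_t=\Delta v+\frac{\dot\kappa}{\kappa}\,v\ln v+\kappa\,(x\cdot Cx)\,v .
\end{equation}
As the equation is not linear, we may assume that $\dot\kappa$ has no
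zeros. By (\ref{Ea}), $\tau=-A\kappa/\dot\kappa$ with constant $A$, so
$d\le1$. Now (\ref{ineq}) gives $\dim\mathfrak r_t>\binom{n-1}2$. In
particular $n\ge2$, and $d=1$ if $n=2$.

For the elements of $\g_0$, equation (\ref{Eb}) reads
$4\kappa H=-\dot\Omega$. Its symmetric part gives $H=0$, and (\ref{Ec})
gives $[C,\Omega]=0$. Hence $C=\gamma(t)$ is scalar, and (\ref{v}) is
equation (\ref{Lo}) with $\lambda=\dot\kappa/\kappa$ and
$\mu=\kappa\gamma$. By (\ref{ineq}), $\dim\g\le d+m+n+1$.

If $d=0$, we have No.~3. If $d=1$, take the symmetry with $\tau=1$. For it,
(\ref{Ea})--(\ref{Ec}) give $\dot\kappa=-A\kappa$, $H=0$ and
$\dot\gamma=A\gamma$. So $\lambda$ and $\mu$ are constant, and we have
No.~2.

\medskip\noindent
{\it Case 2.} $q$ is not scalar, so $n\ge2$. By (\ref{Ea}), $\mathfrak r_t$
commutes with $q(t)$. Hence (\ref{ineq}) gives $d\ge2$, and there are
symmetries with $\tau=1$ and $\tau=t$. Equation (\ref{Ea}) also implies
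\[
\tau\,\frac{d}{dt}\ln\tr q^2=-2A .
\]
The right-hand side is constant both for $\tau=1$ and for $\tau=t$, so
$\tr q^2$ is constant and $A=0$ for all symmetries. For $\tau=1$ we get
$\dot q=[\Omega,q]$, and the rotation with $\dot O=\Omega O$ makes $q$
constant. We restore the form (\ref{NF}). By (\ref{Ea}), all the matrices
$\Omega$ now lie in the space $\mathfrak z$ of skew-symmetric matrices
commuting with $q$.

Let $Y_0$ be the orthogonal projection of $Y$ to $\mathfrak z$ for the
trace inner product. Then $2qY_0\in\mathfrak z$, and a rotation commuting
with $q$ removes this part of $M$. So we may assume that
$Y\perp\mathfrak z$. Multiplying (\ref{Eb}) by $(2q)^{-1}$ and separating
the skew-symmetric and symmetric parts, we get
\[
\frac{d}{dt}(\tau Y)+[Y,\Omega]=-\tfrac12q^{-1}\dot\Omega,\qquad
H=-\tfrac18\ddot\tau\,q^{-1}.
\]
In the first equation the left-hand side is orthogonal to $\mathfrak z$,
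while the right-hand side lies in $\mathfrak z$. Both sides therefore
vanish, and the norm of $\tau Y$ is constant. Taking $\tau=1$ and $\tau=t$
gives $Y=0$.

Since $\tau$ has degree at most two, $\dot H=0$. Equation (\ref{Ec})
becomes $\tau\dot C+2\dot\tau C+[C,\Omega]=0$. So the norm of $\tau^2C$ is
constant, and $C=0$ for the same reason. Diagonalizing $q$ gives
(\ref{KPZ}). As $\dim\mathfrak z=\binom n2-\nu$, inequality (\ref{ineq})
gives $\dim\g\le m+n+4-\nu$, and hence $\nu\le n$. This is No.~4.

\subsection{The converse and the maximal dimension}

Substitution into (\ref{D1}) and (\ref{D2}) shows that the operators listed
after Table~1 are symmetries. Suppose that an equation from the table is
transformed to (\ref{PL}). In (\ref{PL}) the Hessian $F_{pp}$ is degenerate
and does not depend on $u$, and $F_{uu}=0$, $F_{up}=0$.

For No.~4, the trace-free part of (\ref{hess}) is a nonzero matrix
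multiplied by $U_v$. Its independence of $v$ gives $U_{vv}=0$, and then
(\ref{hess}) is nondegenerate. For Nos.~1--3 we have $F_{pp}=0$, so the
degeneracy of (\ref{hess}) gives $U_{vv}=0$. Such a transformation
preserves the condition $F_{up}\ne0$ in No.~1 and the condition
$F_{uu}\ne0$ in Nos.~2 and~3. In each case we reach a contradiction.
Theorem~\ref{main} is proved. \hfill$\rhd$

\medskip
The threshold in Theorem~\ref{main} cannot be lowered. The equation
$u_t=\Delta u+|\nabla u|^4$ admits the $(m+3)$-dimensional algebra spanned
by $\p_t$, $\p_i$, $J_{ij}$, $\p_u$ and
$6t\p_t+3x\cdot\nabla+2u\p_u$. By (\ref{hess}), $F_{ppp}$ is a tensor up to
a nonzero factor. For this equation, no nonzero covector independent of $p$
annihilates it. So the equation is neither partially linear nor equivalent
to one from Table~1.

\begin{theorem}\label{bound}
If equation (\ref{eq}) is nowhere partially linear, then each of its
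symmetry algebras has dimension at most
\[
N(n)=\max\bigl\{3n+2,\ \tfrac12(n^2+3n+4)\bigr\}.
\]
The bound is attained for every $n$. Up to local equivalence, as in
Theorem~\ref{main}, the equations attaining it are
\begin{itemize}
\item for $n=1$, the Burgers equation (\ref{Bu});
\item for $n=2,3$, the equations
$u_t=\Delta u+u_{x_1}^2+\dots+u_{x_{n-1}}^2+\lambda u_{x_n}^2$ with
constant $\lambda\ne0,1$;
\item for $n\ge3$, the equations
$u_t=\Delta u\pm u\ln u+\mu|x|^2u$ with constant $\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
In No.~4 we have $\nu\ge n-1$, with equality exactly when $n-1$ of the
$\lambda_i$ coincide. So the largest dimension in No.~4 is $m+5$, which
equals $3n+2$ for $n=2,3$. It exceeds $m+n+2=\frac12(n^2+3n+4)$ for $n=2$,
equals it for $n=3$, and is smaller for $n\ge4$. Scalings normalize the
constants.
\end{proof}

\section{Further analysis: partially linear equations}

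One would like to have linearity in Theorem~\ref{main} in place of partial
linearity. This is false for every $n\ge2$. The equation
$u_t=\Delta u+u_{x_1}^2$ admits $h\p_u$ for each solution
$h(t,x_2,\dots,x_n)$ of the heat equation, and the polynomial solutions
already give an infinite dimensional algebra. By (\ref{hess}), the equation
is not equivalent to a linear one.

We call symmetries of the form $h(t,x)\p_u$ {\em superposition symmetries}.
They account for all but finitely many dimensions of any symmetry algebra.

\begin{theorem}\label{fin}
Let $\g$ be a symmetry algebra of an arbitrary equation (\ref{eq}). After
shrinking and a transformation (\ref{tr}), the superposition symmetries in
$\g$ form an abelian ideal of finite codimension.
\end{theorem}
\begin{proof}
In case (V0) the algebra is finite dimensional and contains no such
operators. In the other cases $\eta=Au+B$ for all symmetries, so the
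superposition symmetries form an abelian ideal. We must show that the pairs
$(\xi,A)$ of the elements of $\g_0$ form a finite dimensional space.

{\it Step 1.} For each $t$, the pairs $(\xi(t,\cdot),A(t,\cdot))$ span a
space of dimension at most $2k+1$. In case (V1) this follows from
(\ref{dec}). In case (V2), let $Z=(Au+B)\p_u\in\cV$. Since $A^2\p_u$ and
$A^3\p_u$ lie in $\cS$, the function $A^2\nabla A\cdot F_p$ does not depend
on $(u,p)$. By continuity, neither does $\nabla A\cdot F_p$. Applying
$\nabla A\cdot\p_p$ to (\ref{prime}) then gives
$\beta_Z\cdot\nabla A=2|\nabla A|^2$. So $A(t,\cdot)$ is constant whenever
$\beta_Z(t,\cdot)=0$, and the bound follows.

{\it Step 2.} For $y=(u,p)$ let $L_y=g^{ij}\p_i\p_j+F_p\cdot\nabla+F_u$,
with coefficients evaluated at $y$. Fix $y_0$, put $L=L_{y_0}$, and define
\[
N^0_y=L_y-L,\qquad N^{j+1}_y=\p_t(N^j_y)+N^j_yL .
\]
These are differential operators in $x$ with coefficients depending on
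$(t,x)$. We claim that, after shrinking, the left ideal generated by all of
them is finitely generated.

Order the multi-indices by degree and then lexicographically. For an open
set $\mathcal U$ of points $(t,x)$, let $E(\mathcal U)$ be the set of
leading multi-indices of those elements of the ideal over $\mathcal U$ whose
leading coefficient is $1$. This set is stable under addition of
multi-indices, and can only grow when $\mathcal U$ shrinks. By Dickson's
lemma, such sets are finitely generated and satisfy the ascending chain
condition. Choose $\mathcal U$ with $E(\mathcal U)$ maximal, and finitely
many operators whose leading multi-indices generate it. Modulo these, any
element of the ideal reduces to one with no multi-index in $E(\mathcal U)$.
A nonzero remainder would enlarge $E$ on a smaller set. This proves the
claim. Hence there is $J\ge1$ such that every $N^J_y$ lies in the left
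ideal generated by the operators $N^j_{\tilde y}$ with $j<J$.

{\it Step 3.} By Step~1, after shrinking $I$ there are finitely many
operators $R_\alpha=\xi_\alpha\cdot\nabla+A_\alpha u\p_u$, linearly
independent for each $t$, such that every $Q\in\g_0$ has the form
$\sum c_\alpha(t)R_\alpha+B\p_u$ with smooth $c_\alpha$. By (\ref{leib}),
the equation $\Lambda Q=0$ reads
\[
B_t-L_yB+\sum\dot c_\alpha W_{R_\alpha}+\sum c_\alpha\Lambda R_\alpha=0 .
\]
At $y=y_0$ it expresses $B_t-LB$ linearly through $c$ and $\dot c$. Subtract
this instance from the general one, and differentiate repeatedly in $t$,
eliminating $B_t$. With
$w_\alpha=W_{R_\alpha}|_y-W_{R_\alpha}|_{y_0}$ we get
\[
N^j_yB=\sum c_\alpha^{(j+1)}w_\alpha
+\bigl(\text{terms linear in }c,\dots,c^{(j)}\bigr),
\]
where the coefficients do not depend on $Q$. By Step~2, the sum
$\sum c_\alpha^{(J+1)}w_\alpha$ is linear in $c,\dots,c^{(J)}$. The
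functions $w_\alpha(t,\cdot,\cdot)$ are linearly independent. Evaluating at
suitable points $(x,y)$, we obtain on a subinterval a linear system of
ordinary differential equations for $c$, solved for $c^{(J+1)}$. Its
solution space is finite dimensional.
\end{proof}

One might next hope that the bound $N(n)$ holds for all nonlinearizable
equations modulo the superposition symmetries. This is false too, and so is
every bound polynomial in $n$.

\begin{theorem}\label{exp}
Let $n\ge2$. The equation
\[
u_t=u_{x_1x_1}+\sum_{j=2}^{n-1}x_{j-1}u_{x_jx_j}+u_{x_nx_n}
+u_{x_1}u_{x_n},\qquad x_1,\dots,x_{n-2}>0,
\]
is not equivalent to a linear one. It admits an algebra in which the
vertical operators have codimension at least $2^{n-2}+2$.
\end{theorem}
\begin{proof}
The first assertion follows from (\ref{hess}). Put
$L=\p_1^2+\sum_{j=2}^{n-1}x_{j-1}\p_j^2$ and $w=2^{n-2}$. Give $x_j$ the
weight $2^{n-1-j}$ for $j<n$. On polynomials in $x_1,\dots,x_{n-1}$ of
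weight $w$, the operator $L$ preserves the weight and lowers the ordinary
degree by one.

A monomial of weight $w$ other than $x_1$ does not contain $x_1$. It is
divisible by some $x_j^2$, because distinct powers of two smaller than $w$
have sum smaller than $w$. As the coefficients of $L$ are nonnegative,
$L^{w-1}x_{n-1}^w=\gamma x_1$ with $\gamma>0$. The polynomial
$h=e^{tL}x_{n-1}^w$ therefore satisfies $h_t=Lh$ and
$h_{x_1}=\gamma t^{w-1}/(w-1)!$. By (\ref{D1}) and (\ref{D2}),
\[
Q=-\frac{\gamma t^w}{w!}\,\p_n+h\p_u
\]
is a symmetry. Together with the symmetry $\p_t$ it generates an algebra
whose projection to the space of $(t,x)$ contains $\p_t$ and $t^j\p_n$ for
$0\le j\le w$.
\end{proof}

Transformations (\ref{tr}) preserve verticality, so no choice of variables
lowers this codimension. It exceeds $N(n)$ for $n\ge8$.

\section{Comparison with other classifications}

\subsection{One space variable}

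For $n=1$, Theorem~\ref{main} says that an equation (\ref{one}) with an
algebra of dimension greater than four is locally linear or equivalent to
the Burgers equation. The general statement in \cite{ZL} omits this
exception, although the Burgers equation appears with its five-dimensional
algebra in row~8 of Table~3 there. Its linearization by the Cole--Hopf
substitution is not a point transformation. In view of \cite{ZL,BLZ,Mag} we
claim no novelty for $n=1$, apart from a proof that needs no lists of
abstract Lie algebras.

\subsection{Several space variables}

The symmetries of the linear heat equation on a Riemannian manifold were
described through homotheties by Paliathanasis and Tsamparlis \cite{PT}.
Condition (\ref{D1}) is the time dependent form of that description.

Dorodnitsyn, Knyazeva and Svirshchevskii \cite{DKS} classified heat
equations with a source $F(u)$ for $n=2,3$ and found the large algebra of
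the source $u\ln u$. Convection terms depending on $u$ were included for
$n=2$ in \cite{CSP}. The closest work is that of Cherniha and King
\cite{CK}. They showed that (\ref{Lo}) with $\mu=0$ admits an algebra of
dimension $\frac12n(n+3)+1$ for every $n$ and every $\lambda(t)$, and they
determined the functions $\lambda$ for which the dimension increases by
one. Theorem~\ref{bound} shows that for $n\ge3$ their value
$\frac12n(n+3)+2$ is the maximum over all equations (\ref{eq}) that are
nowhere partially linear. For $n=2$ it is not, since (\ref{KPZ}) admits
eight symmetries rather than seven.

Equation (\ref{KPZ}) is the anisotropic Kardar--Parisi--Zhang equation
\cite{Wolf} without noise. We do not claim that the individual algebras in
Table~1 are new. The new assertion is that the table is complete for
arbitrary $g^{ij}$ and $F$.

Finally, the connection between infinite dimensional algebras and linear
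superposition underlies the linearization criterion of Kumei and Bluman
\cite{KB} and Magadeev's theorem \cite{Mag}. Theorem~\ref{fin} gives a form
of this connection that remains valid for $n\ge2$, where such algebras no
longer imply linearizability.

\section{Concluding remarks}

In every space dimension, an equation (\ref{eq}) with more than
$\frac12n(n+1)+3$ symmetries is locally either partially linear or one of
the equations in Table~1. The threshold is exact, and so is the resulting
bound $N(n)$. Theorems~\ref{fin} and~\ref{exp} show what remains of such a
bound for partially linear equations: the codimension of the superposition
symmetries is finite, but not polynomially bounded.

We have not classified the equations at or below the threshold, nor the
algebras of partially linear equations. Conductivities depending on $u$ or
$\nabla u$ also lie outside our results, and they bring new phenomena. For
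instance, $u_t=e^{-u}\Delta u$ with $n=2$ admits the infinite dimensional
conformal algebra of the plane, whose operators are not vertical.

\end{document}
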